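# Uniform Analysis of RZF over Double Scattering Channels with Arbitrary Numbers of Groups, Users and Scatterers

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers regularized zero-forcing (RZF) precoding with estimated channels in a multi-user downlink with double scattering fading. Nadeem, Kammoun, Debbah and Alouini obtained a deterministic equivalent of the signal-to-interference-plus-noise ratio (SINR) for this system. Their result has no convergence rate, and it needs a fixed number of user groups, each with numbers of users and scatterers proportional to the number $N$ of antennas. We remove these growth conditions. We derive one formula whose error is $O(1/N)$, uniformly over the number of groups, their sizes and their numbers of scatterers, provided that there are $O(N)$ users in total. It covers keyhole channels, per-user correlation matrices and zero-forcing. An exactly solvable example shows that the order $1/N$ cannot be improved. We also show that, with noisy pilots, the SINR of the Rayleigh product channel saturates as $N$ grows, even when there are fewer users than scatterers.

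## I. Introduction

Deterministic equivalents express the performance of a large antenna array through the channel statistics alone. For correlated Rayleigh fading, they give a detailed description of RZF and zero-forcing (ZF) precoding [3], [4]. Rayleigh fading presupposes rich scattering. When the signals pass through a limited number of scatterers, the double scattering model of Gesbert *et al.* [2] is more appropriate. Its channel vectors are non-Gaussian, and users who share scatterers have dependent channels.

Nadeem *et al.* [1, Theorem 3] derived a deterministic equivalent of the RZF SINR for this model. They assume that, in each of a fixed number of groups, the number of users $K_g$ and the number of scatterers $S_g$ are proportional to $N$. This excludes environments with few scatterers, for which the model was designed. It also excludes users with individual correlation matrices, and arrays much larger than the user population. This paper treats all these cases with a single formula and a sharp error bound.

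### A. Related Literature

Most large-system results for this channel concern the proportional regime. They include the analyses of mutual information and linear detection in [5], [6], the RZF analysis in [1], and its counterpart for maximum ratio transmission in [7]. Zhang *et al.* [8] analyze RZF over two-hop channels with direct links and user-dependent correlation, and prove convergence in probability under proportional growth. Their model is not contained in ours. Zhang and Song [9] prove an $O(1/N)$ rate for the mean and variance of the mutual information of one link, again under proportional growth.

For finitely many scatterers, Ngo and Larsson [10] point out that keyhole channels do not harden, and [11] evaluates linear processing numerically. Van Chien *et al.* [12] obtain an exact uplink SINR for maximum ratio combining with independent users, and show that it saturates. That combiner involves no matrix inverse. We know of no corresponding approximation for RZF, and of no convergence rate for the RZF SINR over this channel.

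Several of our ingredients are classical. After a change of basis, our model is conditionally of the type studied in [3]. Fixed-point equations that integrate over a random scale appear in El Karoui's work on elliptical data [13]. We use the leave-one-out and martingale methods of [14]. Our stability argument is a quantitative form of the interference-function argument of Yates [15], which is also used in [6].

### B. Main Contributions

1. Theorem 3 approximates the SINR with error $O(1/N)$ for any number of groups and any $K_g,S_g\ge1$ with $\sum_gK_g=O(N)$. Under a rank condition, the bound is uniform down to zero regularization.
2. Theorem 4 gives an algebraic version with error $O(1/N+1/\min_gS_g)$, still for arbitrary groups. In the regime of [1], this improves the error from $o(1)$ to $O(1/N)$.
3. Proposition 1 shows that the order $1/N$ in Theorem 3 is attained.
4. Corollary 2 gives the large-array limit for the Rayleigh product channel. The limits in [1, Corollaries 5 and 6] describe the true SINR only when the pilot noise vanishes.

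### C. Outline and Notation

Section II describes the system and Section III states the results. Section IV gives numerical values and Section V concludes. The proofs are in the appendices.

We write $\|A\|$ and $\|A\|_F$ for the spectral and Frobenius norms, and $\langle A\rangle=\frac1N\operatorname{tr}A$. Inequalities between Hermitian matrices are in the positive semidefinite order. The precoder $\mathbf G$ and its columns are in bold, to distinguish them from the group labels.

## II. System Model

We use the model of [1]. A base station (BS) with $N$ antennas serves $K$ single-antenna users. The users are partitioned into groups $\mathcal G_1,\dots,\mathcal G_G$ of sizes $K_1,\dots,K_G$.

### A. Transmission Model

The BS transmits $\mathbf x=\zeta N^{-1/2}\mathbf GP^{1/2}\mathbf s$. Here $\mathbf s\sim\mathcal{CN}(0,I_K)$ contains the data, $\mathbf G\in\mathbb C^{N\times K}$ is the precoder, and $P=\operatorname{diag}(p_1,\dots,p_K)\neq0$ contains the powers. The constant $\zeta$ enforces $\mathbb E\|\mathbf x\|^2=\bar P$. User $k$ receives $h_k^H\mathbf x$ in Gaussian noise of variance $\sigma^2$. We set $\rho=\bar P/\sigma^2$.

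### B. Double Scattering Channel Model

For $k\in\mathcal G_g$, the channel is
$$h_k=R_g^{1/2}W_gv_k,\qquad v_k\sim\mathcal{CN}(0,\Sigma_g),\qquad \Sigma_g=\bar S_g/S_g. \tag{1}$$
The matrices $R_g\ge0$ and $\bar S_g\ge0$ describe the correlation at the antennas and at the $S_g$ scatterers. The matrix $W_g\in\mathbb C^{N\times S_g}$ has i.i.d. $\mathcal{CN}(0,1)$ entries. All $W_g$ and $v_k$ are independent.

Let $V_g=[v_k]_{k\in\mathcal G_g}$. Define the Gram matrix of the group and its mean eigenvalue distribution $\nu_g$ by
$$\Omega_g=V_g^HV_g,\qquad \int f\,d\nu_g=\frac1{K_g}\mathbb E\operatorname{tr}f(\Omega_g). \tag{2}$$
The probability measure $\nu_g$ has mean $d_g=\operatorname{tr}\Sigma_g$. It does not depend on $N$, on $R_g$ or on the other groups. For $K_g=1$, it is the law of a weighted sum of independent exponential variables.

### C. Channel Estimation

The pilots are orthogonal and have signal-to-noise ratio $\rho_{tr}=1/\tau$. The linear minimum-mean-square-error estimate is [1, Lemma 1]
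$$\hat h_k=F_g(h_k+\sqrt\tau\,n_k),\qquad F_g=d_gR_g(d_gR_g+\tau I)^{-1}, \tag{3}$$
where the $n_k\sim\mathcal{CN}(0,I_N)$ are independent of each other and of the channels.

### D. Achievable Rates

Put $X=N^{-1/2}[\hat h_1,\dots,\hat h_K]$ and $Y=N^{-1/2}[h_1,\dots,h_K]$. The RZF precoder with the regularization parameter $\alpha$ of [1] is
$$\mathbf G=X(X^HX+\beta I)^{-1},\qquad \beta=K\alpha/N. \tag{4}$$
The case $\alpha=0$ is ZF. Let
$$M=Y^H\mathbf G,\qquad \mathcal P_k=\sum_lp_l\,\mathbb E|M_{kl}|^2,\qquad \Theta=\mathbb E\langle\mathbf GP\mathbf G^H\rangle .$$
A user who knows only its mean gain achieves the rate $\log(1+\gamma_k)$ [1], [4], where
$$\gamma_k=\frac{p_k|\mathbb EM_{kk}|^2}{\mathcal P_k-p_k|\mathbb EM_{kk}|^2+\Theta/\rho}. \tag{5}$$
This is the SINR studied in [1].

## III. Main Results

Fix $L\ge2$. We assume the following throughout.

**A-1.** $K\le LN$.

**A-2.** For all $g$, $\|R_g\|\le L$, $\|\bar S_g\|\le L$, $\langle R_g\rangle\ge1/L$ and $d_g\ge1/L$. Moreover, $1/L\le\tau\le L$, $0\le\beta\le L$ and $0\le p_k\le L$.

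**A-3.** At least one of the following holds:

- (a) $\beta\ge1/L$;
- (b) every $R_g$ has at least $K+N/L$ eigenvalues that are at least $1/L$.

The positive constants $C,c$, and those implicit in $O(\cdot)$, depend **only on $L$**. All estimates hold for $N\ge N_0(L)$.

By A-2,
$$\text{each }R_g\text{ has at least }N/(2L^2)\text{ eigenvalues that are at least }1/(2L). \tag{6}$$
Hence A-3 is automatic for fixed $\alpha>0$, after enlarging $L$: (b) applies if $K\le N/(4L^2)$, and (a) applies otherwise. The assumptions therefore cover those of [1] with bounded powers.

### A. Reversing the Order of Conditioning

The analysis in [1], [6] conditions on the matrices $W_g$, and then needs quadratic forms in $v_k$ to concentrate. This requires many scatterers. We condition instead on $V=(v_1,\dots,v_K)$, so that the relevant Gaussian vectors all have dimension $N$. Write $\mathbb E'$ and $\mathbb P'$ for expectation and probability given $V$, and set
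$$\Phi_g(\lambda)=F_g(\lambda R_g+\tau I)F_g .$$

**Lemma 1.** *Write $\Omega_g=U_g\operatorname{diag}(\lambda_j)_{j\in\mathcal G_g}U_g^H$ with $U_g$ unitary, and let $U=\bigoplus_gU_g$. Let $x_j$ and $y_j$ be the columns of $XU$ and $YU$. Given $V$, the pairs $(x_j,y_j)$ are independent, centered and circularly Gaussian. For $j\in\mathcal G_g$,*
$$N\mathbb E'x_jx_j^H=\Phi_g(\lambda_j),\qquad N\mathbb E'x_jy_j^H=\lambda_jF_gR_g,\qquad N\mathbb E'y_jy_j^H=\lambda_jR_g. \tag{7}$$
*The RZF precoder built from $XU$ is $\mathbf GU$.*

*Proof:* See Appendix A.

The gains $\lambda_j$ need not concentrate, and they can be of order $N$. The main work is to control the error in spite of this.

### B. Resolvent Estimates

Let $Q=I-\mathbf GX^H$. For $\beta>0$ we have $Q=\beta(XX^H+\beta I)^{-1}$, and for $\beta=0$ the matrix $Q$ is an orthogonal projector. For $u=(\delta_g,\eta_g)_{g\le G}\in(0,\infty)^{2G}$, define
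$$\Xi(u)=\sum_g\frac{K_g}N\int\frac{\Phi_g(\lambda)}{\beta+\lambda\delta_g+\tau\eta_g}\,d\nu_g(\lambda),\qquad T(u)=(I+\Xi(u))^{-1}. \tag{8}$$

**Theorem 1.** *The system*
$$\delta_g=\langle F_gR_gF_gT(u)\rangle,\qquad \eta_g=\langle F_g^2T(u)\rangle,\qquad g=1,\dots,G, \tag{9}$$
*has a unique positive solution $u$. The matrix $T=T(u)$ satisfies $cI\le T\le I$. For every deterministic $A$,*
$$|\mathbb E\langle AQ\rangle-\langle AT\rangle|\le C\|A\|/N. \tag{10}$$

*Proof:* See Appendix C.

The interference involves two resolvents. Put $e_g(\lambda)=\beta+\lambda\delta_g+\tau\eta_g$ and $\varpi=\frac1N\operatorname{tr}P$. Let $\bar p_g$ be the average power in group $g$.

**Theorem 2.** *The linear equation*
$$Z=T\left(\sum_g\frac{K_g}N\int\frac{\bar p_g+\langle\Phi_g(\lambda)Z\rangle}{e_g(\lambda)^2}\,\Phi_g(\lambda)\,d\nu_g(\lambda)\right)T \tag{11}$$
*has a unique solution. It satisfies $Z\ge0$ and $c\varpi\le\langle Z\rangle\le\|Z\|\le C\varpi$. For every deterministic $A$,*
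$$|\mathbb E\langle A\mathbf GP\mathbf G^H\rangle-\langle AZ\rangle|\le C\|A\|\varpi/N. \tag{12}$$

*Proof:* See Appendix D.

Equation (11) reduces to $2G$ scalar linear equations in the unknowns $\langle F_gR_gF_gZ\rangle$ and $\langle F_g^2Z\rangle$.

### C. Deterministic Approximation of the SINR

Define
$$\mu_g(\lambda)=\frac{\lambda\langle F_gR_gT\rangle}{e_g(\lambda)},\qquad \Psi_g(\lambda)=\lambda\,(I-\mu_g(\lambda)F_g)^2R_g+\tau\mu_g(\lambda)^2F_g^2, \tag{13}$$
$$a_g=\int\mu_g\,d\nu_g,\qquad b_g=\int\mu_g^2\,d\nu_g,\qquad c_g=\mathbb E\big([\mu_g(\Omega_g)]_{11}\big)^2,\qquad \Upsilon_g=\int\langle\Psi_gZ\rangle\,d\nu_g. \tag{14}$$
The users of a group are exchangeable, so $a_g^2\le c_g\le b_g$. For $k\in\mathcal G_g$, let $p_k'$ be the average power of the other users in the group. If $K_g=1$, set $p_k'=p_k$.

**Theorem 3.** *For $k\in\mathcal G_g$, let*
$$\gamma_k^o=\frac{p_ka_g^2}{p_k(c_g-a_g^2)+p_k'(b_g-c_g)+\Upsilon_g+\langle Z\rangle/\rho}. \tag{15}$$

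*(i) If $\operatorname{tr}P\ge\rho N/L$, then $|\gamma_k-\gamma_k^o|\le C/N$.*

*(ii) If all powers in group $g$ are at least $1/L$, then for every $\rho>0$,*
$$\left|\frac1{1+\gamma_k}-\frac1{1+\gamma_k^o}\right|\le\frac CN .$$

*Proof:* See Appendix E.

Part (i) applies when $K$ is proportional to $N$, $\rho$ is fixed and the average power is bounded below. Part (ii) also covers light loads and high transmit power, where the SINR can be large.

The first term in the denominator of (15) measures the lack of channel hardening. The second is coherent interference from users who share the scatterers. If the powers within the group are equal, then $c_g$ cancels and only one-dimensional integrals remain.

**Corollary 1.** *In case (i), replacing $\gamma_k$ by $\gamma_k^o$ changes each rate by $O(1/N)$ and the unnormalized sum rate by $O(1)$. In case (ii), the rate error is $O((1+\gamma_k^o)/N)$ whenever $\gamma_k^o\le cN$.*

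*Proof:* The function $\log(1+x)$ is Lipschitz on $[0,\infty)$, which gives the first claim. In case (ii), $(1+\gamma_k^o)/(1+\gamma_k)=1+O((1+\gamma_k^o)/N)$. ∎

With many scatterers, the integrals can be eliminated. Let $s_{g,i}$ be the eigenvalues of $\Sigma_g$. By [16], there is a unique probability measure $\tilde\nu_g$ on $[0,\infty)$, a generalized Marchenko–Pastur law, for which $w_g(z)=1/\int(\lambda+z)^{-1}d\tilde\nu_g$ satisfies
$$w_g=z+\sum_{i=1}^{S_g}\frac{s_{g,i}w_g}{w_g+K_gs_{g,i}},\qquad z\in\mathbb C\setminus(-\infty,0]. \tag{16}$$
Letting $z\to\infty$ shows that its mean is $d_g$. Differentiating gives
$$\int\frac{d\tilde\nu_g}{(\lambda+z)^2}=\frac1{w_g^2}\left(1-\sum_i\frac{K_gs_{g,i}^2}{(w_g+K_gs_{g,i})^2}\right)^{-1}. \tag{17}$$
Every integrand in (8), (11) and (14) is a linear combination of $\lambda$, $1$, $(\lambda+z_g)^{-1}$ and $(\lambda+z_g)^{-2}$, where $z_g=(\beta+\tau\eta_g)/\delta_g$. Its integral against $\tilde\nu_g$ is therefore explicit in $w_g(z_g)$.

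**Theorem 4.** *Define $\tilde\gamma_k$ by (8), (9), (11) and (13)–(15), with every $\nu_g$ replaced by $\tilde\nu_g$ and $c_g$ replaced by $a_g^2$. Then both parts of Theorem 3 hold for $\tilde\gamma_k$, with the error bound*
$$C\left(\frac1N+\frac1{\min_gS_g}\right).$$

*Proof:* See Appendix F.

No $K_g$ needs to be large. For $\alpha>0$, the substitutions $\bar T=T/\alpha$ and $1+m_g=\delta_gw_g(z_g)/\beta$ turn this version of (9) into the system of [1, Theorem 1]. Our second-order terms are arranged differently from those of [1], and we do not match them term by term.

### D. Rayleigh Product Channel

In this subsection, $R_g=I_N$, $\bar S_g=I_S$ and $P=I_K$. All groups have the same size, so $\nu_g=\nu$. Put
$$A_n(z)=\int\Big(\frac\lambda{\lambda+z}\Big)^nd\nu(\lambda),\qquad a=A_1(\tau),\qquad b=A_2(\tau).$$

**Proposition 1.** *Let $G=K<N$ and $\alpha=0$. Then*
$$\frac1{\gamma_k^o}=\frac{b-a^2}{a^2}+\frac{K(1-a)}{(N-K)a^2}\Big(a+\frac1{\tau\rho}\Big),\qquad \frac1{\gamma_k}=\frac1{\gamma_k^o}-\frac{b-a^2}{(N-K)a^2}. \tag{18}$$
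*In particular, for $K=N/2$ and fixed $S,\tau,\rho$, both errors in Theorem 3 are of exact order $1/N$.*

**Corollary 2.** *Let $G=1$ and $\gamma_{\max}=a^2/(b-a^2)$.*

1. *The number $\gamma_{\max}$ is finite, and $\gamma_{\max}<S/(K-S)$ if $K>S$. Moreover, $\gamma_k^o\le\gamma_{\max}$ for all admissible $N,\alpha,\rho$.*
2. *If $N\to\infty$ with $K,S,\alpha,\tau,\rho$ fixed, then $\gamma_k\to\gamma_{\max}$.*
3. *Let $S\to\infty$, $K/S\to y\in(0,\infty)$ and $K/N\to0$, with $\alpha,\tau,\rho$ fixed. Then*
$$\gamma_k\to\frac{w^2}{\tau^2y}\left(1-\frac y{(w+y)^2}\right), \tag{19}$$
*where $w$ is the positive root of $w^2+(y-\tau-1)w-\tau y=0$. For $y>1$, this limit is smaller than $1/(y-1)$.*

*Proof:* Both statements are proved in Appendix G.

*Remark 1.* Corollaries 5 and 6 and Remark 1 of [1] give the limit $S/(K-S)$ for $K>S$, and an unbounded SINR for $K\le S$. These are the limits of (19) as $\tau\to0$. They do not hold for the true SINR at a fixed training SNR. The reason is that $M$ approaches a multiple of $\Omega_1(\Omega_1+\tau I)^{-1}$, which is not a projector. By part 1, no choice of $\alpha\ge0$ allowed by our assumptions lifts the ceiling.

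## IV. Numerical Illustration

The following values are evaluations of the formulas above, not Monte-Carlo estimates. Take independent keyhole users under ZF, with $S=1$, $G=K=N/2$ and $\tau=\rho=1$. Then $a=1-\int_0^\infty e^{-\lambda}(1+\lambda)^{-1}d\lambda\approx0.40365$ and $b=3a-1$.

| $N$ | Exact $\gamma_k$ | $\gamma_k^o$ (Theorem 3) | $\tilde\gamma_k$ (Theorem 4) |
|---|---|---|---|
| 8 | 0.1866 | 0.1841 | 0.1587 |
| 32 | 0.1847 | 0.1841 | 0.1587 |
| 128 | 0.1842 | 0.1841 | 0.1587 |

The error in the last column does not vanish. Thus $\nu_g$ cannot be replaced by $\tilde\nu_g$ when scatterers are few.

For one group and $\tau=1$, the limit (19) equals $\sqrt5$ at $y=1$ and $2\sqrt2-2$ at $y=2$. The corresponding values for noiseless pilots are $\infty$ and $1$.

## V. Conclusion

A deterministic description of RZF over double scattering channels needs only a large array. The scatterers enter through the Gram matrix of each group, and averaging over these matrices inside the fixed-point equations gives a uniform and sharp $O(1/N)$ error. The resulting formula shows that pilot noise limits the SINR even when scatterers outnumber users. We have not optimized the constants. Pilot contamination, and unequal correlation matrices among users who share scatterers, are not covered.

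## Appendix A: Proof of Lemma 1

The columns of $V_gU_g$ are orthogonal and have squared norms $\lambda_j$. Given $V$, the columns of $W_gV_gU_g$ are therefore independent with laws $\mathcal{CN}(0,\lambda_jI)$. Multiplying the pilot noise matrix of group $g$ by $U_g$ does not change its law. This proves the independence and (7). The last assertion follows from (4). ∎

## Appendix B: An Averaging Lemma

### A. Preliminaries

Let $\mathbf g_j$ be column $j$ of $\mathbf GU$. Let $Q_j$ and $\mathbf G_j$ be computed from $XU$ with column $j$ deleted, and pad $\mathbf G_j$ with a zero in that column. Put $q_j=\beta+x_j^HQ_jx_j$, and let $\mathsf e_j$ be the $j$th coordinate vector. The matrix inversion lemma gives
$$\begin{gathered}Q=I-\sum_j\mathbf g_jx_j^H,\qquad \mathbf g_j=\frac{Q_jx_j}{q_j},\qquad Q=Q_j-\frac{Q_jx_jx_j^HQ_j}{q_j},\\ \mathbf GU=(I-\mathbf g_jx_j^H)\mathbf G_j+\mathbf g_j\mathsf e_j^T.\end{gathered} \tag{20}$$
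These identities extend to $\beta=0$ by continuity, because Lemma 2 below shows that $X$ then has full column rank almost surely.

Let $\Lambda=1+\frac1N\sum_j\lambda_j=1+\frac1N\sum_k\|v_k\|^2$. By Minkowski's inequality, $\Lambda$ and $K_g^{-1}\operatorname{tr}\Omega_g$ have bounded moments of every order.

We write $\chi\prec t$ if, for every $r\ge2$,
$$(\mathbb E'|\chi|^r)^{1/r}\le C_r\Lambda^{C_r}t\qquad\text{for }N\ge N_0(L,r).$$
Only finitely many values of $r$ are needed for the theorems.

We use three standard inequalities [14], [17].

- For a standard complex Gaussian vector $n$, the $L^r$ norm of $n^HAn-\operatorname{tr}A$ is at most $C_r\|A\|_F$.
- For $r\ge2$, martingale differences satisfy Burkholder's bound $\|\sum_l\Delta_l\|_{L^r}^2\le C_r\sum_l\|\Delta_l\|_{L^r}^2$.
- An $\ell$-Lipschitz function of a standard Gaussian vector has variance at most $C\ell^2$ (Poincaré's inequality).

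**Lemma 2.**

1. *$\mathbb E'\|(X^HX+\beta I)^{-1}\|^r\le C_r$ for $N\ge N_0(L,r)$, uniformly in $V$.*
2. *$(1+\lambda_j)/q_j\prec1$.*
3. *$\mathbb E'\langle F_gR_gF_gQ\rangle\ge c/\Lambda$ and $\mathbb E'\langle F_g^2Q\rangle\ge c/\Lambda$.*

*Proof:* Let $\tilde X$ have columns $\tilde x_j=x_j/\sqrt{1+\lambda_j}$. Their conditional covariances are $H_j/N$, where $H_j=\Phi_g(\lambda_j)/(1+\lambda_j)\le CI$.

Suppose that every $H_j$ has at least $n_0$ eigenvalues that are at least $c$. For a unit vector $t\in\mathbb C^K$ and $0<\epsilon\le1$, Chernoff's bound and the concavity of $\log\det$ give
$$\mathbb P'(\|\tilde Xt\|^2\le4\epsilon)\le e^{4N}\det\Big(I+\epsilon^{-1}\sum_j|t_j|^2H_j\Big)^{-1}\le C^N\epsilon^{n_0}. \tag{21}$$

*Case A-3(b).* Here $K\le N$ and we may take $n_0=K+N/L$. For $\theta\le1$, the unit sphere of $\mathbb C^K$ has a $\theta$-net with at most $(3/\theta)^{2K}$ points. Since $\mathbb E'e^{cN\|\tilde Xt\|^2}\le2^N$, a $\frac12$-net gives
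$$\mathbb P'(\|\tilde X\|^2>s)\le C^Ne^{-cNs}\le(C/s)^N.$$
If $\|\tilde X\|^2\le s$ and $\lambda_{\min}(\tilde X^H\tilde X)\le\epsilon$, then some point $t$ of a $\sqrt{\epsilon/s}$-net satisfies $\|\tilde Xt\|^2\le4\epsilon$. Taking $s=\epsilon^{-1/(2L)}$, we get
$$\mathbb P'\big(\lambda_{\min}(\tilde X^H\tilde X)\le\epsilon\big)\le(9s/\epsilon)^KC^N\epsilon^{K+N/L}+(C/s)^N\le(C\epsilon)^{N/(2L)}.$$
Hence $\|(\tilde X^H\tilde X)^{-1}\|$ has a bounded $r$th moment for $N\ge4Lr$. It dominates $\|(X^HX+\beta I)^{-1}\|$. It also dominates $(1+\lambda_j)/q_j$, because $1/q_j=[(U^HX^HXU+\beta I)^{-1}]_{jj}$. This proves parts 1 and 2.

Let $E_g$ be the spectral projector of $R_g$ on $[1/L,\infty)$. Since $0\le I-Q\le I$ has rank at most $K$, we have $\langle E_gQ\rangle\ge1/L$. Both $F_gR_gF_g$ and $F_g^2$ dominate $cE_g$, which proves part 3.

*Case A-3(a).* Part 1 is immediate. By (6), the bound (21) holds with $n_0=N/(2L^2)$, so $\|\tilde x_j\|^{-2}\prec1$. By Cauchy–Schwarz,
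$$\frac{1+\lambda_j}{q_j}\le\frac{\tilde x_j^HQ_j^{-1}\tilde x_j}{\|\tilde x_j\|^4}=\frac1{\|\tilde x_j\|^2}\Big(1+\frac1\beta\sum_{l\ne j}\frac{|x_l^H\tilde x_j|^2}{\|\tilde x_j\|^2}\Big).$$
The $l$th summand has conditional $L^r$ norm at most $C_r(1+\lambda_l)/N$, which proves part 2. Operator convexity of the inverse gives $\mathbb E'Q\ge(I+\beta^{-1}\mathbb E'XX^H)^{-1}\ge(c/\Lambda)I$. Together with (6), this proves part 3. ∎

### B. The Lemma

Call $D$ *admissible* if it is one of $AQ$, $AQBQ$ or $\mathbf G\Pi\mathbf G^H$. Here $A$ and $B$ are deterministic with norm at most one. The matrix $\Pi$ is deterministic, diagonal and constant on each group, with $0\le\Pi\le LI$. In particular, $\Pi$ commutes with $U$.

Let $D_j$ be the same expression in $Q_j$ and $\mathbf G_j$. By (20), $\operatorname{rank}(D-D_j)\le2$. By interlacing, $\|\mathbf G\|^2$ and $\|\mathbf G_j\|^2$ are at most $\|(X^HX+\beta I)^{-1}\|$. Thus $\|D\|$ and $\|D_j\|$ have bounded conditional moments, uniformly in $V$.

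**Lemma 3.** *Let $0\le m\le2$ and $1\le n\le m+1$. For each $i\le n$, choose an admissible $D^i$ and vectors $f_j^i,\tilde f_j^i\in\{x_j,y_j\}$, with the same choice for all $j\in\mathcal G_g$. Write $N\mathbb E'f_j^i(\tilde f_j^i)^H=H^i(\lambda_j)$ as in (7), and put*
$$\varphi_j=q_j^{-m}\prod_{i=1}^n(\tilde f_j^i)^HD_j^if_j^i .$$
*Then*
$$\frac1{K_g}\sum_{j\in\mathcal G_g}\mathbb E\varphi_j=\int\frac{\prod_i\mathbb E\langle D^iH^i(\lambda)\rangle}{\big(\beta+\mathbb E\langle Q\Phi_g(\lambda)\rangle\big)^m}\,d\nu_g(\lambda)+O(1/N). \tag{22}$$

*Proof: Step 1: expectation given $V$.* For a $V$-measurable $\chi^o$, write $\chi\simeq\chi^o$ if
$$\chi^o\prec1,\qquad \chi-\chi^o\prec N^{-1/2},\qquad \mathbb E'\chi-\chi^o\prec N^{-1}.$$
This relation is preserved by conjugation and by $V$-measurable convex combinations. By Hölder's inequality, it is preserved by products. If $1/\chi\prec1$ and $1/\chi^o\prec1$, it is also preserved by inversion, because
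$$\frac1\chi-\frac1{\chi^o}=-\frac{\chi-\chi^o}{(\chi^o)^2}+\frac{(\chi-\chi^o)^2}{\chi(\chi^o)^2}.$$

Let $A$ be $V$-measurable with $\|A\|\le C$. The rank bound gives $\langle(D-D_l)A\rangle\prec1/N$. Reveal the pairs $(x_l,y_l)$ one at a time. Since $D_l$ does not depend on the $l$th pair, each martingale difference of $\langle DA\rangle$ is $\prec1/N$. Burkholder's inequality and A-1 give $\langle D_jA\rangle\simeq\mathbb E'\langle DA\rangle$.

Given $V$, the matrix $D_j$ is independent of $(x_j,y_j)$. The bound on Gaussian quadratic forms therefore gives
$$\frac{(\tilde f_j^i)^HD_j^if_j^i}{1+\lambda_j}\simeq\frac{\mathbb E'\langle D^iH^i(\lambda_j)\rangle}{1+\lambda_j},\qquad \frac{q_j}{1+\lambda_j}\simeq\frac{\xi_0+\xi_1\lambda_j}{1+\lambda_j},$$
where $\xi_0+\xi_1\lambda=\beta+\mathbb E'\langle Q\Phi_g(\lambda)\rangle$. By Lemma 2, $\xi_0,\xi_1\ge c/\Lambda$, and the second relation may be inverted.

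Let the vector $\xi$ consist of $\xi_0,\xi_1$ and the coefficients of the affine functions $\lambda\mapsto\mathbb E'\langle D^iH^i(\lambda)\rangle$. Then $\|\xi\|\le C$. Let $\varphi(\lambda,\xi)$ be the product of these $n$ affine functions, divided by $(\xi_0+\xi_1\lambda)^m$. We have shown that
$$(1+\lambda_j)^{m-n}\varphi_j\simeq(1+\lambda_j)^{m-n}\varphi(\lambda_j,\xi). \tag{23}$$
In particular, $|\mathbb E'\varphi_j-\varphi(\lambda_j,\xi)|\le C\Lambda^C(1+\lambda_j)/N$. So the left side of (22) equals $\mathbb E\mathcal F(V_g,\xi)+O(1/N)$, where
$$\mathcal F(V_g,\xi)=K_g^{-1}\operatorname{tr}\varphi(\Omega_g,\xi).$$

*Step 2: expectation over $V$.* Let $\bar\xi=\mathbb E\xi$, so that $\bar\xi_0,\bar\xi_1\ge c$. It remains to prove
$$\mathbb E\mathcal F(V_g,\xi)=\mathbb E\mathcal F(V_g,\bar\xi)+O(1/N). \tag{24}$$

Change one $v_k$, keeping the $W_i$ and the pilot noise fixed. Only column $k$ of $X$ changes. The identities (20) also hold in the original basis, so each admissible matrix changes by rank at most four. Its conditional mean norm is bounded uniformly in $V$. Hence $\xi$ changes by at most $C/N$. By Burkholder's inequality, the $L^4$ norm of $\xi-\bar\xi$ is $O(N^{-1/2})$.

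Expand $\mathcal F(V_g,\cdot)$ at $\bar\xi$. On the segment from $\bar\xi$ to $\xi$, its second derivatives are bounded by $C\Lambda^C(1+K_g^{-1}\operatorname{tr}\Omega_g)$. The remainder therefore has expectation $O(1/N)$.

The linear terms have expectations $\mathbb E[\partial_i\mathcal F(V_g,\bar\xi)(\xi_i-\bar\xi_i)]$, which are covariances. Put $z=\bar\xi_0/\bar\xi_1\in[c,C]$. The function $\partial_i\varphi(\cdot,\bar\xi)$ is a combination, with bounded coefficients, of $\lambda$, $1$ and $(\lambda+z)^{-s}$ for $s=1,2,3$.

Resampling $v_k$ with $k\in\mathcal G_g$ changes one row and one column of $\Omega_g$. It thus changes $(\Omega_g+zI)^{-s}$ by $O(1)$ in trace norm, and $\operatorname{tr}\Omega_g$ by $O(1)$ in $L^2$. So $\partial_i\mathcal F(V_g,\bar\xi)$ changes by $O(1/K_g)$ in $L^2$. It does not depend on $v_k$ for $k\notin\mathcal G_g$. By orthogonality of martingale differences, each covariance is at most
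$$K_g\cdot\frac C{K_g}\cdot\frac CN=O(1/N)$$
in modulus. This proves (24) and the lemma. ∎

*Remark 2.* For $n=m=1$, equation (24) also holds for
$$\mathcal F(V_g,\xi)=K_g^{-1}\sum_k\big([\varphi(\Omega_g,\xi)]_{kk}\big)^2 .$$
Indeed, the second derivatives are bounded by $C\Lambda^C$. The matrices $\varphi(\Omega_g,\bar\xi)$ and $\partial_i\varphi(\Omega_g,\bar\xi)$ are bounded, and they change by $O(1)$ in trace norm under resampling. Since $\sum_k|A_{kk}|$ is at most the trace norm of $A$, the derivative $\partial_i\mathcal F(V_g,\bar\xi)$ again changes by $O(1/K_g)$.

## Appendix C: Proof of Theorem 1

Write (9) as $u=\Gamma(u)$. The first two steps use only that each $\nu_g$ is a probability measure on $[0,\infty)$ with mean $d_g$.

*Existence and bounds.* For $\beta>0$, the map $\Gamma$ sends a cube $[0,C]^{2G}$ continuously into itself. It has a fixed point, which is positive because $T(u)>0$.

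Every positive fixed point satisfies $\Xi(u)\le C_0I$, with $C_0$ depending only on $L$. In case (a), this is immediate from (8). In case (b),
$$\operatorname{tr}(I-T)=\operatorname{tr}(T\Xi(u))=\sum_gK_g\int\frac{\langle\Phi_gT\rangle}{\beta+\langle\Phi_gT\rangle}\,d\nu_g\le K.$$
As in Lemma 2, this gives $\langle E_gT\rangle\ge1/L$. Hence $\delta_g,\eta_g\ge c$, and $\Xi(u)\le C_0I$ follows.

In both cases $T\ge(1+C_0)^{-1}I$, and all entries of $u$ lie in $[c,C]$. For $\beta=0$, any limit point of the solutions as $\beta\downarrow0$ is a solution.

*Stability.* Let $u$ be a solution. Suppose that $u'>0$ satisfies
$$(1+\epsilon)^{-1}\Gamma(u')\le u'\le(1+\epsilon)\Gamma(u')$$
entrywise. Let $t\ge1$ be the smallest number with $u/t\le u'\le tu$. Then $\Xi(u)/t\le\Xi(u')\le t\,\Xi(u)$.

Put $\theta=C_0/(1+C_0)$ and $t'=1+\theta(t-1)$. For $0\le x\le C_0$,
$$\frac{1+tx}{1+x}\le t',\qquad \frac{1+x}{1+x/t}\le\frac1{1-\theta+\theta/t}\le t'.$$
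Hence $T(u)/t'\le T(u')\le t'T(u)$, and so $t\le(1+\epsilon)t'$. For $\epsilon\le c$, this gives
$$t-1\le C\epsilon,\qquad \|T(u')-T(u)\|\le C\epsilon. \tag{25}$$
Taking $\epsilon=0$ proves uniqueness.

*Approximation.* Let $\hat u=(\mathbb E\langle F_gR_gF_gQ\rangle,\mathbb E\langle F_g^2Q\rangle)_g$. Its entries lie in $[c,C]$ by Lemma 2. By (20),
$$\langle AQ\rangle=\langle A\rangle-\frac1N\sum_j\frac{x_j^HAQ_jx_j}{q_j}.$$
Lemma 3 gives $\mathbb E\langle AQ\,T(\hat u)^{-1}\rangle=\langle A\rangle+O(\|A\|/N)$. Replacing $A$ by $T(\hat u)A$ yields
$$\mathbb E\langle AQ\rangle=\langle AT(\hat u)\rangle+O(\|A\|/N).$$
In particular, $\hat u=\Gamma(\hat u)+O(1/N)$ entrywise. Applying (25) with $u'=\hat u$ proves (10). ∎

From now on, we use (10) to replace the denominator in (22) by $e_g(\lambda)^m$. Since $e_g(\lambda)\ge c(1+\lambda)$, this changes the integrand by $O((1+\lambda)/N)$ and the integral by $O(1/N)$.

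## Appendix D: Proof of Theorem 2

Define the positivity-preserving linear maps
$$\mathcal S[A]=\sum_g\frac{K_g}N\int\frac{\langle\Phi_gA\rangle}{e_g^2}\,\Phi_g\,d\nu_g,\qquad \mathcal K[A]=T\mathcal S[A]T. \tag{26}$$
Since $\mathcal S[T]\le\Xi(u)$, we have $\mathcal K[T]\le T\Xi(u)T\le\theta T$. Every Hermitian $A$ lies between $\pm C\|A\|T$. Splitting a general $A$ into its Hermitian and skew-Hermitian parts gives $\|\mathcal K^n[A]\|\le C\theta^n\|A\|$. Thus $\mathrm{Id}-\mathcal K$ has a bounded, positivity-preserving inverse.

The transpose of $\mathcal K$ for the pairing $\langle AB\rangle$ is $\mathcal K^\dagger[A]=T^{-1}\mathcal K[TAT]T^{-1}$. So $\mathrm{Id}-\mathcal K^\dagger$ also has a bounded inverse in spectral norm.

For $\Pi$ with value $\pi_g$ on group $g$, set
$$B_\pi=\sum_g\frac{K_g\pi_g}N\int\frac{\Phi_g}{e_g^2}\,d\nu_g,\qquad Z_\pi=(\mathrm{Id}-\mathcal K)^{-1}[TB_\pi T].$$
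Then $Z=Z_{\bar p}$ is the unique solution of (11), and $\|Z\|\le C\varpi$. Also $Z\ge TB_{\bar p}T\ge0$ and $\langle\Phi_g(\lambda)\rangle/e_g(\lambda)^2\ge c/(1+\lambda)$. Jensen's inequality gives $\langle Z\rangle\ge c\varpi$. Up to this point, the argument applies to any probability measures on $[0,\infty)$ with means $d_g$.

Now let $\|A\|,\|B\|\le1$. By (20),
$$\langle AQBQ\rangle=\langle AQB\rangle-\frac1N\sum_j\left(\frac{x_j^HAQ_jBQ_jx_j}{q_j}-\frac{(x_j^HAQ_jx_j)(x_j^HQ_jBQ_jx_j)}{q_j^2}\right).$$
Write $\bar D=\mathbb E[QBQ]$. Lemma 3 and (10) give
$$\langle A\bar DT^{-1}\rangle=\langle ATB\rangle+\langle AT\mathcal S[\bar D]\rangle+O(1/N).$$
Replacing $A$ by $TA$ gives $\langle A(\mathrm{Id}-\mathcal K)[\bar D]\rangle=\langle ATBT\rangle+O(1/N)$. Replacing $A$ in this equation by $(\mathrm{Id}-\mathcal K^\dagger)^{-1}[A]$ and rescaling, we obtain
$$\mathbb E\langle AQBQ\rangle=\langle A\,(\mathrm{Id}-\mathcal K)^{-1}[TBT]\rangle+O(\|A\|\|B\|/N). \tag{27}$$

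Finally, $\langle A\mathbf G\Pi\mathbf G^H\rangle=\frac1N\sum_j\Pi_{jj}\,x_j^HQ_jAQ_jx_j/q_j^2$. By Lemma 3, its expectation is $\mathbb E\langle AQB_\pi Q\rangle+O(\|A\|\operatorname{tr}\Pi/N^2)$. Since $\|B_\pi\|\le C\operatorname{tr}\Pi/N$, equation (27) gives
$$\mathbb E\langle A\mathbf G\Pi\mathbf G^H\rangle=\langle AZ_\pi\rangle+O(\|A\|\operatorname{tr}\Pi/N^2). \tag{28}$$
By exchangeability, averaging the powers within each group does not change $\mathbb E[\mathbf GP\mathbf G^H]$. This proves (12). ∎

## Appendix E: Proof of Theorem 3

Fix $k\in\mathcal G_g$. Let $M'=U^HMU$, so that $M'_{jl}=y_j^H\mathbf g_l$. By (20),
$$M'_{jj}=\frac{y_j^HQ_jx_j}{q_j},\qquad M'_{jl}=(y_j^H-M'_{jj}x_j^H)\,\mathbf G_j\mathsf e_l\quad(l\ne j). \tag{29}$$

### A. The Mean Gain

Exchangeability and invariance of the trace give $\mathbb EM_{kk}=K_g^{-1}\sum_{j\in\mathcal G_g}\mathbb EM'_{jj}$. By Lemma 3 and (10),
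$$\mathbb EM_{kk}=a_g+O(1/N). \tag{30}$$

### B. The Second Moment of the Gain

Multiplying each pair $(x_j,y_j)$ by its own phase preserves the conditional law. It conjugates $M'$ by a diagonal unitary matrix. Hence, in conditional $L^2$, the off-diagonal entries of $M'$ are orthogonal to each other and to the diagonal entries. Therefore
$$\mathbb E'|M_{kk}|^2=\mathbb E'\Big|\sum_j|U_{kj}|^2M'_{jj}\Big|^2+\sum_{j\ne l}|U_{kj}|^2|U_{kl}|^2\,\mathbb E'|M'_{jl}|^2.$$

The vector $\mathbf G_j\mathsf e_l$ is conditionally independent of $(x_j,y_j)$ and has norm $\prec1$. Also $M'_{jj}\prec1$ by (23). So (29) gives $|M'_{jl}|^2\prec(1+\lambda_j)/N$. Since $\sum_j|U_{kj}|^2\lambda_j=\|v_k\|^2$, the second sum has expectation $O(1/N)$.

Let $\varphi$ be the function that Lemma 3 associates with $M'_{jj}$. By (23),
$$\sum_j|U_{kj}|^2M'_{jj}\simeq[\varphi(\Omega_g,\xi)]_{kk},$$
and the right side is real. Take squared moduli, average over $k\in\mathcal G_g$, and apply Remark 2. By (10), $\sup_\lambda|\varphi(\lambda,\bar\xi)-\mu_g(\lambda)|=O(1/N)$. Hence
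$$\mathbb E|M_{kk}|^2=c_g+O(1/N). \tag{31}$$

### C. The Received Power

Let $\pi_g=p_k'$, and $\pi_i=\bar p_i$ for $i\neq g$. Exchangeability and $\Pi U=U\Pi$ give
$$\mathcal P_k=(p_k-p_k')\,\mathbb E|M_{kk}|^2+\frac1{K_g}\sum_{j\in\mathcal G_g}\mathbb E\Big[p_k'|M'_{jj}|^2+\sum_{l\ne j}\Pi_{ll}|M'_{jl}|^2\Big].$$
By Lemma 3 with $n=m=2$, the group average of $\mathbb E|M'_{jj}|^2$ is $b_g+O(1/N)$.

Put $D_j=\mathbf G_j\Pi\mathbf G_j^H$. By (29), the inner sum equals
$$y_j^HD_jy_j-2\operatorname{Re}\big(M'_{jj}\,x_j^HD_jy_j\big)+|M'_{jj}|^2\,x_j^HD_jx_j.$$
Apply Lemma 3 to these terms with $(n,m)=(1,0),(2,1),(3,2)$, and then use (10) and (28). Since $\Psi_g=\lambda R_g-2\mu_g\lambda F_gR_g+\mu_g^2\Phi_g$, the averaged expectation is $\int\langle\Psi_gZ_\pi\rangle d\nu_g+O(1/N)$.

Moreover, $K_g|\bar p_g-p_k'|=|p_k-p_k'|\le L$, so $\|Z_\pi-Z\|=O(1/N)$. Together with (31), this gives
$$\mathcal P_k=\mathcal P_k^o+O(1/N),\qquad \mathcal P_k^o=p_kc_g+p_k'(b_g-c_g)+\Upsilon_g. \tag{32}$$

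### D. Passing to the SINR

We give this step in a form that is reused in Appendix F. Let $0<\epsilon\le1$, and suppose that numbers $\hat a,\hat{\mathcal P},\hat\Theta$ satisfy
$$|\hat a-a_g|+|\hat{\mathcal P}-\mathcal P_k^o|\le C\epsilon,\qquad |\hat\Theta-\langle Z\rangle|\le C\epsilon\varpi,\qquad \hat\Theta\ge c\varpi,\qquad \hat{\mathcal P}\ge p_k|\hat a|^2. \tag{33}$$
Let $\hat\gamma$ be the corresponding ratio (5). By (12), (30) and (32), the triple $(\mathbb EM_{kk},\mathcal P_k,\Theta)$ satisfies (33) with $\epsilon=1/N$.

*Part (i).* The numerators of $\hat\gamma$ and $\gamma_k^o$ are bounded and differ by $O(\epsilon)$. The denominators are at least $c\varpi/\rho$ and differ by $O(\epsilon(1+\varpi/\rho))$. Since $\varpi/\rho\ge1/L$, we get $|\hat\gamma-\gamma_k^o|\le C\epsilon$.

*Part (ii).* Let $\omega=\min(1,S_g/K_g)$. We need one further property:
$$|\hat a|^2\le L\omega\hat{\mathcal P}. \tag{34}$$
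To check it for the true quantities, let $M_g$ be the diagonal block of $M$ for group $g$. Its rank is at most $\omega K_g$, so
$$|\mathbb EM_{kk}|^2\le K_g^{-2}\,\mathbb E|\operatorname{tr}M_g|^2\le\omega K_g^{-1}\,\mathbb E\|M_g\|_F^2\le L\omega\mathcal P_k .$$

The function $\mu_g$ lies between two constant multiples of $\lambda/(1+\lambda)$. Since $\nu_g((0,\infty))\le\omega$, we have $a_g\le C\omega$. Also,
$$\int\lambda^2d\nu_g=d_g^2+K_g\operatorname{tr}\Sigma_g^2\le C/\omega.$$
The Paley–Zygmund inequality gives $\nu_g([d_g/2,\infty))\ge c\omega$, so $b_g\ge c\omega$.

Put $\hat t=\hat{\mathcal P}+\hat\Theta/\rho$ and $t^o=\mathcal P_k^o+\langle Z\rangle/\rho$. Then $t^o\ge b_g/L\ge c\omega$ and $|\hat t-t^o|\le C\epsilon(1+t^o)$. The quantity to be bounded is
$$\frac1{1+\gamma_k^o}-\frac1{1+\hat\gamma}=p_k\left(\frac{|\hat a|^2}{\hat t}-\frac{a_g^2}{t^o}\right).$$
Let $C_1$ be a large constant. If $\omega\le C_1\epsilon$, both fractions on the right are $O(\omega)=O(\epsilon)$. Otherwise $\hat t\ge t^o/2$, and their difference is at most
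$$\frac{C\omega\epsilon}{t^o}+\frac{C\omega^2\epsilon(1+t^o)}{(t^o)^2}\le C\epsilon$$
in modulus. ∎

## Appendix F: Proof of Theorem 4

### A. Comparison of $\nu_g$ and $\tilde\nu_g$

Fix $g$, and write $S,\Sigma,s_i,w$ for $S_g,\Sigma_g,s_{g,i},w_g$. Number the users of the group from $1$. Let $c\le|z|\le C$ and $|\arg z|\le\pi/8$.

Put $J=z(V_gV_g^H+zI)^{-1}$, and let $J_k$ be the same matrix without $v_k$. Both have norm at most one. For a deterministic $S\times S$ matrix $A$ with $\|A\|\le C$, define
$$\psi_A=v_1^HAJ_1v_1,\qquad \bar\psi_A=\mathbb E\operatorname{tr}(AJ\Sigma),\qquad \hat w=z+\bar\psi_I.$$
The numbers $\psi_I$, $\bar\psi_I$ and $w$ lie in the convex cone $|\arg|\le\pi/8$. Hence $|z+\psi_I|\ge c$. Also $|\bar\psi_A|\le C$, and $|\hat w|,|w|\in[c,C]$, where the upper bound on $|w|$ follows from (16).

We claim that
$$|\mathbb E\psi_A-\bar\psi_A|+\mathbb E|\psi_A-\bar\psi_A|^2\le C/S. \tag{35}$$
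The first term is $O(\|\Sigma\|)=O(1/S)$, because $J-J_1$ has rank at most one. The variance of $\psi_A$ given $J_1$ is at most $C\operatorname{tr}\Sigma^2\le C/S$.

It remains to bound the variance of $\operatorname{tr}(AJ_1\Sigma)$. Write $V'=[v_2,\dots,v_{K_g}]=\Sigma^{1/2}W'$ with $W'$ standard Gaussian. We have
$$dJ_1=-z^{-1}J_1(dV'\,V'^H+V'\,dV'^H)J_1,\qquad \|J_1V'\|,\ \|V'^HJ_1\|\le|z|^{1/2}.$$
So $\operatorname{tr}(AJ_1\Sigma)$ is Lipschitz in $W'$ with constant $C\|\Sigma\|_F\|\Sigma\|^{1/2}\le C/S$. Poincaré's inequality completes the proof of (35).

With $\Delta=\psi_I-\bar\psi_I$, we have the identity
$$\frac{\psi_A}{z+\psi_I}=\frac{\psi_A}{\hat w}-\frac{\bar\psi_A\Delta}{\hat w^2}-\frac{(\psi_A-\bar\psi_A)\Delta}{\hat w(z+\psi_I)}+\frac{\bar\psi_A\Delta^2}{\hat w^2(z+\psi_I)}.$$
It also holds with $\psi_A$ and $\bar\psi_A$ replaced by $1$. By (35),
$$\mathbb E\frac{\psi_A}{z+\psi_I}=\frac{\bar\psi_A}{\hat w}+O(1/S),\qquad \mathbb E\frac1{z+\psi_I}=\frac1{\hat w}+O(1/S). \tag{36}$$

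Let $A_0=\Sigma(I+K_g\Sigma/\hat w)^{-1}$, so that $\|K_gA_0\|\le|\hat w|$. Multiply the identity
$$J=I-\sum_k\frac{J_kv_kv_k^H}{z+v_k^HJ_kv_k}$$
by $A_0$ and take expected traces. Using (36) with $A=K_gA_0$, we get $\bar\psi_I=\operatorname{tr}A_0+O(1/S)$. Equivalently,
$$1=\frac z{\hat w}+\sum_i\frac{s_i}{\hat w+K_gs_i}+O(1/S).$$
By (16), $w$ satisfies the same equation without the error term. Subtracting,
$$(w-\hat w)\left(\frac z{w\hat w}+\sum_i\frac{s_i}{(w+K_gs_i)(\hat w+K_gs_i)}\right)=O(1/S).$$
Each term in parentheses has argument at most $3\pi/8$ in absolute value, and the first has modulus at least $c$. Hence $w-\hat w=O(1/S)$.

By the Schur complement formula, $[(\Omega_g+zI)^{-1}]_{11}=1/(z+\psi_I)$. So (36) gives $\int(\lambda+z)^{-1}d(\nu_g-\tilde\nu_g)=O(1/S)$ throughout the region considered. Cauchy's estimate and (35) now give, for real $z\in[c,C]$ and $n=1,2$,
$$\left|\int\frac{d(\nu_g-\tilde\nu_g)}{(\lambda+z)^n}\right|\le\frac C{S_g},\qquad \operatorname{var}\,[(\Omega_g+zI)^{-1}]_{11}\le\frac C{S_g}. \tag{37}$$
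These bounds are uniform in $K_g\ge1$.

### B. Comparison of the Two Approximations

Let $\epsilon=1/\min_gS_g$. Mark the quantities built from the $\tilde\nu_g$ with a tilde. They exist, and obey the same bounds, by the deterministic parts of Appendices C and D.

The measures $\nu_g$ and $\tilde\nu_g$ have the same mass and mean. The partial fraction expansions described after (17) have bounded coefficients. So (37) gives $\|\tilde\Xi(u)-\Xi(u)\|\le C\epsilon$, and hence $u=\tilde\Gamma(u)+O(\epsilon)$. By (25), $\tilde u-u=O(\epsilon)$ entrywise and $\|\tilde T-T\|=O(\epsilon)$. If $\epsilon$ is not small, these two bounds are trivial.

In the same way, $\tilde{\mathcal K}-\mathcal K$ has norm $O(\epsilon)$ and $\|\tilde B_{\bar p}-B_{\bar p}\|=O(\epsilon\varpi)$. Therefore $\|\tilde Z-Z\|=O(\epsilon\varpi)$, and $a_g,b_g,\Upsilon_g$ change by $O(\epsilon)$. The variance bound in (37) gives $c_g-a_g^2=O(\epsilon)$.

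Thus (33) holds for
$$\hat a=\tilde a_g,\qquad \hat{\mathcal P}=p_k\tilde a_g^2+p_k'(\tilde b_g-\tilde a_g^2)+\tilde\Upsilon_g,\qquad \hat\Theta=\langle\tilde Z\rangle.$$
By (16), $\tilde\nu_g((0,\infty))=\lim_{z\downarrow0}(1-z/w_g)\le S_g/K_g$. Cauchy–Schwarz then gives $\tilde a_g^2\le\omega\tilde b_g$, which implies (34) in case (ii). Appendix E-D compares $\tilde\gamma_k$ with $\gamma_k^o$, and Theorem 3 completes the proof. ∎

## Appendix G: Proofs of Proposition 1 and Corollary 2

In both statements, $F_g=fI$ with $f=1/(1+\tau)$.

### A. Proposition 1

For $\alpha=0$, neither $\gamma_k$ nor $\gamma_k^o$ depends on $f$, so we set $f=1$. Let $\theta_k=\lambda_k/(\lambda_k+\tau)$. These variables are i.i.d., with first two moments $a$ and $b$.

Given $V$, Gaussian regression gives $Y=X\operatorname{diag}(\theta_k)+\mathcal E$. The matrix $\mathcal E$ is independent of $X$, and its $k$th column is $\mathcal{CN}(0,\tau\theta_kI/N)$. Hence $M=\operatorname{diag}(\theta_k)+\mathcal E^H\mathbf G$.

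A standard complex Gaussian $N\times K$ matrix $W$ satisfies $\mathbb E(W^HW)^{-1}=I/(N-K)$. So $\mathbb E'\langle\mathbf G\mathbf G^H\rangle=\sum_l(1-\theta_l)/(\tau(N-K))$, and
$$\mathbb EM_{kk}=a,\qquad \Theta=\frac{K(1-a)}{\tau(N-K)},\qquad \mathcal P_k=b+\frac{Ka(1-a)-(b-a^2)}{N-K}.$$
On the deterministic side, direct substitution gives
$$T=\Big(1-\frac KN\Big)I,\qquad \mu_g=\frac\lambda{\lambda+\tau},\qquad \Psi_g=\tau\mu_gI,\qquad Z=\frac{K(1-a)}{\tau(N-K)}\,I.$$
Inserting these values into (5) and (15) proves (18). Finally, $b>a^2$ because $\nu$ is a Gamma law. ∎

### B. Corollary 2

Here $T=tI$ with $t\ge c$, and $\mu_1(\lambda)=\lambda/(f(\lambda+z))$ with $z=\tau+\beta/(f^2t)\ge\tau$. Therefore
$$\frac{\gamma_k^o}{1+\gamma_k^o}=\frac{A_1(z)^2}{A_2(z)+f^2(\Upsilon_1+\langle Z\rangle/\rho)}. \tag{38}$$
We have $A_n'=-n(A_n-A_{n+1})/z$. By Cauchy–Schwarz,
$$\frac d{dz}\log\frac{A_1^2}{A_2}=\frac2z\left(\frac{A_2}{A_1}-\frac{A_3}{A_2}\right)\le0.$$
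So (38) is at most $a^2/b$. The restriction of $\nu$ to $(0,\infty)$ has a density and has mass $\min(1,S/K)$. The strict Cauchy–Schwarz inequality gives $a^2/b<\min(1,S/K)$. This proves part 1.

If $K/N\to0$, then A-3(b) holds eventually, $z\to\tau$, and $\Upsilon_1+\langle Z\rangle=O(K/N)$. Part 2 follows from (38) and Theorem 3(ii).

For part 3, Theorem 4 allows us to use (38) with $\tilde\nu$ in place of $\nu$. In the limit, (16) becomes $w=\tau+w/(w+y)$, and (16) and (17) give
$$A_1=\frac1{w+y},\qquad A_2-A_1^2=\frac{\tau^2y}{w^2\big((w+y)^2-y\big)}.$$
This proves (19). The Marchenko–Pastur law has a density on $(0,\infty)$, with mass $\min(1,1/y)$ there. The strict inequality for $y>1$ follows as in part 1. ∎
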